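\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Fisher information and spin squeezing in XY ferromagnets:\\
from the Lipkin-Meshkov-Glick model to short-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Wang found that the ground state of the Lipkin-Meshkov-Glick model has
Heisenberg-limited sensitivity in the broken phase, and that in the symmetric
phase its inverse Fisher information per spin equals its squeezing parameter,
both vanishing at the critical point. We determine rigorously how far this
picture extends in the range of the interaction. For couplings $1/r^{\alpha}$ in
$d$ dimensions, their thermodynamic-limit formulas hold in both phases whenever
$\alpha\le d$, with explicit finite-size errors. For $\alpha>d$, and for all other
short-range ferromagnetic couplings, the squeezing parameter exceeds a positive
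constant at every size, field and temperature. In particular, the
nearest-neighbor quantum Ising model has no scalable critical squeezing in any
finite dimension, contrary to what has been inferred from simulations for
$d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

The precision with which $N$ spins can measure a rotation angle $\theta$ is
limited by the quantum Fisher information (QFI) $F$ of their state
\cite{Helstrom}. For one trial the quantum Cram\'er-Rao bound reads
\begin{equation}
\Delta\theta\ge\frac{\chi}{\sqrt N},\qquad \chi^2=\frac NF .
\end{equation}
Shot noise corresponds to $\chi^2=1$ and the Heisenberg limit to $\chi^2\sim1/N$.
Pezz\'e and Smerzi showed that $\chi^2<1$ requires entanglement \cite{Pezze}.
A Ramsey measurement reaches $\Delta\theta=\xi/\sqrt N$, where $\xi^2\ge\chi^2$ is
the Wineland squeezing parameter \cite{Wineland}. Squeezing is called
\emph{scalable} if $\xi^2\to0$ as $N\to\infty$.

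Ma and Wang \cite{MaWang} evaluated the QFI and the squeezing for the ground state
of the Lipkin-Meshkov-Glick (LMG) model with field $h$ and anisotropy
$0\le\gamma<1$. Their Holstein-Primakoff calculation gives, as $N\to\infty$,
\begin{equation}
\chi^2,\ \xi^2\to\Phi\equiv\sqrt{\frac{h-1}{h-\gamma}}\quad(h>1),\qquad
\frac1{N\chi^2}\to1-h^2\quad(h<1),
\label{MW}
\end{equation}
and they proposed applying the approach to other spin systems. Later work treated
the XY chain \cite{Liu}, finite temperature \cite{Hauke,Gabbrielli}, and the
relation of squeezing to the excitation spectrum \cite{Kosior}. On the rigorous
side, Manai and Warzel justified the quadratic approximation for collective
Hamiltonians away from criticality \cite{Manai}. Huo recently proved an upper
bound on the QFI of paramagnetic Ising ferromagnets ($\gamma=0$), including
thermal states, and showed that it is attained at infinite range \cite{Huo}.

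The main question beyond infinite range is whether $\xi^2$ still vanishes at the
critical point. It does not in the nearest-neighbor chain \cite{Liu}. Fr\'erot and
Roscilde concluded from quantum Monte Carlo data that it does for the
nearest-neighbor Ising model in three dimensions \cite{Frerot}. Short-range Ising
critical points in $d\ge3$ have since been quoted as a source of scalable
squeezing \cite{Comparin}.

Here we answer this question in the negative, and we prove Eq.~(\ref{MW}) well
beyond infinite range. We consider XY ferromagnets with translation-invariant
couplings $J(r)\ge0$, normalized by $\sum_rJ(r)=1$. Two numbers describe their
range: the effective coordination number $K$ and the gap $g$,
\begin{equation}
\frac1K=\sum_rJ(r)^2,\qquad g=1-\max_{k\ne0}|\hat J(k)|,\qquad
\hat J(k)=\sum_rJ(r)e^{ik\cdot r}.
\end{equation}
Our results are the following.

(i) For $h>1$, all couplings and all $N$, one has $\xi^2\ge\Phi$ at every
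temperature. In the ground state,
\begin{equation}
\Phi\le\chi^2\le\xi^2\le
\Phi\,\frac{\sqrt{1+3\epsilon/(h-1)}}{(1-\epsilon/2)^{3/2}},
\qquad\epsilon=\frac1{K\Phi},
\label{R1}
\end{equation}
where the last inequality requires $\epsilon<2$.

(ii) For $0\le h\le1$, the ground state satisfies
\begin{equation}
\left|\frac1{N\chi^2}-(1-h^2)\right|\le
\frac4{\sqrt K}+\frac2{(1-\gamma)K}+\frac{32}{gK}.
\label{R2}
\end{equation}

(iii) Call a family of couplings, one for each system size, \emph{short-ranged} if
\begin{equation}
\lim_{r_0\to\infty}\ \sup_N\sum_{|r|>r_0}J(r)=0 .
\label{short}
\end{equation}
For every such family, in every dimension and for every $0\le\gamma<1$,
\begin{equation}
\inf_{N,\ h\ge0,\ T\ge0}\xi^2>0 .
\label{R3}
\end{equation}

Result (iii) is the principal one. Its proof uses no information about the
position or the exponents of the critical point. For $J(r)\propto|r|^{-\alpha}$,
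the three results show that Eq.~(\ref{MW}) holds, and that equilibrium squeezing
is scalable, if and only if $\alpha\le d$. The case $\gamma=0$ of the first
inequality in Eq.~(\ref{R1}) corresponds to the zero-temperature limit of the
bound of Ref.~\cite{Huo}. Power-law Ising squeezing after a quench, which is a
different problem, was analyzed in Ref.~\cite{FossFeig}.

Section II collects general inequalities for $\chi^2$ and $\xi^2$. Section III
defines the model, proves (i), (ii) and (iii) in turn, and applies them to power
laws.

\section{Fisher information, spin squeezing and sum rules}

Let $S_\mu=\frac12\sum_j\sigma_j^\mu$. All equilibrium states $\rho$ below commute
with the parity $\prod_j\sigma_j^z$ and have real nonnegative matrix elements in
the $\sigma^z$ basis. Hence $\av{S_x}=\av{S_y}=\av{\{S_x,S_y\}}=0$ and
$|\av{\sigma_i^y\sigma_j^y}|\le\av{\sigma_i^x\sigma_j^x}$. The transverse variance
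is thus smallest along $y$ and largest along $x$, so that
\begin{equation}
\xi^2=\frac{N\av{S_y^2}}{\av{S_z}^2},\qquad \chi^2=\frac N{4\av{S_x^2}} .
\end{equation}
We set $\xi^2=\infty$ if $\av{S_z}=0$. As in Ref.~\cite{MaWang}, $\chi^2$ refers to
the best transverse generator, and we use it only for pure states. The uncertainty
relation
\begin{equation}
\av{S_x^2}\av{S_y^2}\ge\av{S_z}^2/4
\label{unc}
\end{equation}
gives $\xi^2\ge\chi^2$ and, for any state, $\xi^2\ge1/N$. A Gibbs state of $H$ at
temperature $T$ also obeys Bogoliubov's inequality \cite{MerminWagner},
\begin{equation}
\av{S_y^2}\,\av{[S_x,[H,S_x]]}\ge T\av{S_z}^2 .
\label{bog}
\end{equation}

We shall need the standard frequency moments (see Ref.~\cite{Kosior} for a recent
use of such moments in spin squeezing). For a Gibbs or ground state with
populations $p_a$ and energies $E_a$, define
\begin{equation}
\nu_n=\sum_{E_b>E_a}(p_a-p_b)(E_b-E_a)^n|\langle b|S_y|a\rangle|^2 .
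\end{equation}
All terms are nonnegative, so H\"older's inequality applies, and
\begin{equation}
\nu_0\le\av{S_y^2},\qquad\nu_1^3\le\nu_0^2\nu_3,\qquad\nu_3^2\le\nu_1\nu_5 .
\label{holder}
\end{equation}
The odd moments are $\nu_{2n+1}=\frac12\av{[C_n,[H,C_n]]}$, where $C_0=S_y$ and
$C_{n+1}=i[H,C_n]$. Each of our Hamiltonians, and $S_y$, is a sum of terms acting on
a bounded number of spins, and the terms containing any given spin have bounded
total norm. Commutators preserve this property. Therefore
\begin{equation}
\nu_3,\ \nu_5=O(N),
\label{ext}
\end{equation}
uniformly when the coefficients of the Hamiltonian stay bounded.

\section{Fisher information and squeezing in XY ferromagnets}

\subsection{Hamiltonian}

Place $N=L^d$ spins on the torus $(\mathbb Z/L\mathbb Z)^d$, $L\ge3$, and let $|r|$
be the Euclidean length of the shortest representative of $r$. The Hamiltonian is
\begin{equation}
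H=-\frac14\sum_{i,j}J_{ij}\left(\sigma_i^x\sigma_j^x+\gamma\sigma_i^y\sigma_j^y\right)-hS_z,
\qquad 0\le\gamma<1,\quad h\ge0 .
\label{H}
\end{equation}
Here $J_{ij}=J(i-j)=J_{ji}\ge0$, $J(0)=0$, $\sum_rJ(r)=1$, and the bonds with
$J_{ij}>0$ connect the lattice. Nearest-neighbor couplings have $K=2d$. The choice
$J(r)=1/(N-1)$ has $K=N-1$ and is the LMG model, with $N-1$ in place of $N$ in the
usual normalization. We write $\delta=1-\gamma$ and denote the ground energy by $E$.

For $T>0$ the state is the Gibbs state. For $T=0$ it is a ground state $\psi$ of
definite parity, as in Ref.~\cite{MaWang}. In the $\sigma^z$ basis the off-diagonal
elements of $-H$ are $J_{ij}(1\pm\gamma)/2\ge0$, and they connect all
configurations of equal parity. Thus $e^{-tH}$ has nonnegative entries. By the
Perron-Frobenius theorem, the lowest state of each parity sector is unique and is
positive on that sector. Our states are therefore translation invariant and have
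the properties assumed in Sec.~II.

Introduce the local fields and bond averages
\begin{equation}
M_i^\mu=\sum_jJ_{ij}\sigma_j^\mu,\qquad m=\av{\sigma_0^z},\qquad
c_\mu=\av{\sigma_0^\mu M_0^\mu},
\end{equation}
so that $|c_y|\le c_x$. The bond-averaged two-spin state is
$\frac14[1+m(\sigma_1^z+\sigma_2^z)+\sum_\mu c_\mu\sigma_1^\mu\sigma_2^\mu]$. Its
positivity gives
\begin{equation}
\sqrt{(c_x-c_y)^2+4m^2}\le1+c_z\le2-c_x-c_y,
\qquad\text{hence}\qquad m^2\le(1-c_x)(1-c_y).
\label{pos}
\end{equation}
The energy per spin is $-(c_x+\gamma c_y+2hm)/4$. Comparison with the best product
state shows that at $T=0$
\begin{equation}
c_x+\gamma c_y+2hm\ge
\begin{cases}1+h^2,&h\le1,\\ 2h,&h\ge1.\end{cases}
\label{var}
\end{equation}
Finally, direct computation of the double commutators gives
\begin{equation}
\av{[S_x,[H,S_x]]}=\frac N2\left[hm+\gamma(c_y-c_z)\right],\qquad
\nu_1=\frac N4q,\quad q\equiv hm+c_x-c_z .
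\label{dc}
\end{equation}

\subsection{Symmetric phase}

Let $h>1$. In this subsection, inequalities between vectors or matrices are meant
entry by entry in the $\sigma^z$ basis. Define the real matrices
\[
X=S_x,\qquad Y=-iS_y,\qquad A=\frac12\sum_j(1-M_j^z)\sigma_j^x,\qquad
\tilde A=-\frac i2\sum_j(1-M_j^z)\sigma_j^y .
\]
Since $M_j^z\le1$, we have $|Y|=X$ and $|\tilde A|=A$. The exact equations of motion
are
\begin{equation}
[H,X]=(h-\gamma)Y+\gamma\tilde A,\qquad[H,Y]=(h-1)X+A .
\label{eom}
\end{equation}
The Holstein-Primakoff approximation drops $A$ and $\tilde A$. We keep them and use
their signs.

With $\omega=(h-\gamma)\Phi>0$, Eq.~(\ref{eom}) gives
\[
(H-E+\omega)(Y-\Phi X)\psi=(A-\gamma\Phi\tilde A)\psi\ge0 .
\]
The matrix $(H-E+\omega)^{-1}=\int_0^\infty e^{-t(H-E+\omega)}dt$ is nonnegative, so
\begin{equation}
Y\psi\ge\Phi X\psi .
\label{entry}
\end{equation}
Take the scalar product with $X\psi\ge0$ and use
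$\av{XY}=\frac12\av{[X,Y]}=Nm/4$. This yields $\Phi\av{S_x^2}\le Nm/4$. Hence $m>0$
and $\chi^2\ge\Phi$.

At any temperature $\av{[H,XY]}=0$, which by Eq.~(\ref{eom}) reads
\[
(h-\gamma)\av{S_y^2}-(h-1)\av{S_x^2}=\av{XA}+\gamma\av{\tilde AY}.
\]
The right side is nonnegative, because $|\av{\tilde AY}|\le\av{AX}=\av{XA}$. Thus
$\av{S_y^2}\ge\Phi^2\av{S_x^2}$. With Eq.~(\ref{unc}) we get
$\av{S_y^2}\ge\Phi|\av{S_z}|/2$, and so $\xi^2\ge\Phi$.

We turn to the upper bound in Eq.~(\ref{R1}). An odd ground state would violate
Eq.~(\ref{entry}) on the all-up configuration, where $Y\psi=-X\psi<0$. So every
ground state is even, and $H-E$ has a nonnegative inverse $R$ on the odd sector.
Put $u=X\psi$ and $v=Y\psi$. Applying Eq.~(\ref{eom}) to $\psi$, and pairing the two
equations with $Rv$ and $Ru$ respectively, we find
\[
\frac{Nm}4=\av{u,v}=(h-\gamma)\av{v,Rv}+\gamma\av{v,R\tilde A\psi}
=(h-1)\av{u,Ru}+\av{u,RA\psi}.
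\]
Since $|\av{v,R\tilde A\psi}|\le\av{u,RA\psi}$, it follows that
\[
(h-\gamma)\av{v,Rv}\le(1+\gamma)\frac{Nm}4-\gamma(h-1)\av{u,Ru}.
\]
Now $\av{v,(H-E)v}=\nu_1=Nq/4$. The Cauchy-Schwarz inequality gives
$\av{u,Ru}\ge\av{u,v}^2/\nu_1$ and $\|v\|^4\le\av{v,Rv}\nu_1$. Therefore
\begin{equation}
\xi^4\le\frac{(1+\gamma)q-\gamma(h-1)m}{(h-\gamma)m^3}
=\frac{(h-1)m+(1+\gamma)(m+c_x-c_z)}{(h-\gamma)m^3}.
\label{xi4}
\end{equation}

It remains to bound $1-m$ and $c_x$. Equation (\ref{pos}) implies $c_z\ge2m-1$.
Together with Eq.~(\ref{var}) this gives
\[
c_x+\gamma c_y\ge2(1-m)\ge1-c_z\ge c_x+c_y .
\]
Hence $c_y\le0$ and $c_x\ge2(1-m)$. Let $w=\av{(M_0^x)^2}$ and
$\sigma^+=|{\uparrow}\rangle\langle{\downarrow}|$. From
$c_x=2\av{M_0^x\sigma_0^+}$ and $\|\sigma_0^+\psi\|^2=(1-m)/2$ we obtain
$c_x^2\le2w(1-m)\le wc_x$, so $c_x\le w$. The $\sigma^x$ correlations are
nonnegative and translation invariant, and thus
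\[
w\le\sum_{j,k}\frac{J_{0j}^2+J_{0k}^2}2\av{\sigma_j^x\sigma_k^x}
=\frac1{K\chi^2}\le\epsilon .
\]
Consequently $1-m\le\epsilon/2$ and $m+c_x-c_z\le c_x+1-m\le3\epsilon/2$.
Substitution in Eq.~(\ref{xi4}) completes the proof of (i).

The bound remains useful close to $h=1$. Suppose $\delta K\ge1$, set
$y=(\delta K)^{-2/3}$ and choose $h=1+\delta y$. Then $y/2\le\Phi^2\le y$ and
$\epsilon\le\sqrt2(h-1)\le\sqrt2$, so that
\begin{equation}
\frac1{\sqrt2}(\delta K)^{-1/3}\le\chi^2\le\xi^2\le15\,(\delta K)^{-1/3}.
\label{crit}
\end{equation}
For the LMG model this is the scaling $N^{-1/3}$ implied by the results of Dusuel
and Vidal \cite{Dusuel}. (The arXiv version of Ref.~\cite{MaWang} states
$N^{-2/3}$, but the moments quoted there also give $N^{-1/3}$.)

\subsection{Broken phase}

Let $0\le h\le1$ and $T=0$. Product states are known to approximate the ground
energy at large coordination number \cite{Brandao}. We need the size of the local
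field and its coherence across the whole lattice, and we estimate both directly.

The Hermitian operator $O=\sigma_0^xM_0^x+\gamma\sigma_0^yM_0^y+h\sigma_0^z$
satisfies
\[
O^2=(M_0^x)^2+\gamma^2(M_0^y)^2+h^2+i\gamma\sigma_0^z[M_0^x,M_0^y],
\qquad\|[M_0^x,M_0^y]\|=2/K .
\]
Let $P_{jk}=(1-\vec\sigma_j\cdot\vec\sigma_k)/4$ be the singlet projector, and put
$\bar P=\sum_{j\ne k}J_{0j}J_{0k}\av{P_{jk}}\ge0$. Then
\begin{equation}
\sum_\mu\av{(M_0^\mu)^2}=1+\frac2K-4\bar P .
\label{length}
\end{equation}
Equation (\ref{var}) states that $\av O+h\av{M_0^z}\ge1+h^2$. We insert
$2\av O\le1+\av{O^2}$ and eliminate $w=\av{(M_0^x)^2}$ by Eq.~(\ref{length}). The
result is
\begin{equation}
4\bar P+(1-\gamma^2)\av{(M_0^y)^2}+\av{(M_0^z-h)^2}\le\frac{2(1+\gamma)}K .
\label{sos}
\end{equation}
In particular $\bar P\le1/K$ and $|m-h|\le2/\sqrt K$. Writing
$\av{(M_0^z)^2}=h^2+2h(m-h)+\av{(M_0^z-h)^2}$ in Eq.~(\ref{length}), we obtain
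\begin{equation}
|w-(1-h^2)|\le\frac4{\sqrt K}+\frac2{\delta K}.
\label{wloc}
\end{equation}

Next we compare the local fields at the sites $0$ and $t\ne0$. The operator
$\sigma_r^x-\sigma_{r+t}^x$ is odd under exchange of its two spins. It therefore
equals $B_r+B_r^\dagger$, where $B_r=(\sigma_r^x-\sigma_{r+t}^x)P_{r,r+t}$ has norm
at most $2$. Thus $M_0^x-M_t^x=B+B^\dagger$ with $B=\sum_rJ(r)B_r$, and
$\|B\psi\|^2\le4\av{P_{0t}}$. The commutator $[B_r,B_{r'}^\dagger]$ vanishes unless
$r'\in\{r,r\pm t\}$. Since $\sum_rJ(r)J(r\pm t)\le1/K$, we have
$\|[B,B^\dagger]\|\le24/K$. Hence
\[
\av{(M_0^x-M_t^x)^2}\le4\|B\psi\|^2+2\av{[B,B^\dagger]}\le16\av{P_{0t}}+\frac{48}K .
\]
Average over $t$ with the probability weights $\sum_rJ(r)J(r+t)$, noting that the
left side vanishes at $t=0$. In terms of
$\mathcal S(k)=\sum_je^{ik\cdot j}\av{\sigma_0^x\sigma_j^x}\ge0$, this gives
\[
\frac2N\sum_k\hat J(k)^2\left[1-\hat J(k)^2\right]\mathcal S(k)
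\le16\bar P+\frac{48}K\le\frac{64}K .
\]
Now $w=N^{-1}\sum_k\hat J(k)^2\mathcal S(k)$ and $\mathcal S(0)=1/\chi^2$, while
$1-\hat J(k)^2\ge g$ for $k\ne0$. Therefore
\[
0\le w-\frac1{N\chi^2}\le\frac{32}{gK}.
\]
Combined with Eq.~(\ref{wloc}), this proves (ii).

\subsection{Short-range case}

Fix $\gamma$ and a family of couplings obeying Eq.~(\ref{short}). Suppose that
Eq.~(\ref{R3}) fails, so that $\xi^2\to0$ along some sequence of triples $(L,h,T)$.
We pass to subsequences without comment.

Since $\xi^2\ge1/N$, we have $L\to\infty$. Since $\xi^2\ge\Phi$ for $h>1$, we may
assume $h\to h_*\in[0,1]$. Equations (\ref{bog}) and (\ref{dc}) give
$\xi^2\ge2T/(h+2)$, so $T\to0$. The free energy is at most $E$ and the entropy is at
most $N\ln2$, whence
\begin{equation}
\av H\le E+NT\ln2=E+o(N).
\label{lowE}
\end{equation}
Also $\av{S_y^2}\le N\xi^2/4=o(N)$, so Eqs.~(\ref{holder}) and (\ref{ext}) give
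\begin{equation}
q=4\nu_1/N\to0 .
\label{q0}
\end{equation}
The number $q$ measures the stiffness of the energy against a uniform rotation
about $y$. We show that it cannot tend to zero, treating $h_*\le\sqrt\gamma$ and
$h_*>\sqrt\gamma$ separately.

\subsubsection{Fields $h_*\le\sqrt\gamma$}

In this part $m$, $c_\mu$ and $q$ denote limits along the sequence, and $h=h_*$. The
limits satisfy Eq.~(\ref{pos}) and, by Eq.~(\ref{lowE}), also Eq.~(\ref{var}). We
first show that $c_y\ge0$. Equation (\ref{pos}) gives
\begin{equation}
2hm\le2h\sqrt{(1-c_x)(1-c_y)}\le(1-c_x)+h^2(1-c_y).
\label{amgm}
\end{equation}
With Eq.~(\ref{var}) this yields $(\gamma-h^2)c_y\ge0$, which settles the case
$h<\sqrt\gamma$.

If $h=\sqrt\gamma$, both inequalities in Eq.~(\ref{amgm}) must be equalities. Then
$m^2=(1-c_x)(1-c_y)$; for $h=0$ this holds because $c_x=1$. Equation (\ref{pos})
now forces $c_x+c_y+c_z=1$, that is, $\sum_rJ(r)\av{P_{0r}}\to0$. We may assume that
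$J(r)$ converges for each $r\in\mathbb Z^d$. If its limit is positive, then
$\av{P_{0r}}\to0$. For fixed $n$, the state of the sites $0,r,\dots,(n-1)r$ then
becomes invariant under neighboring transpositions, and hence under all
permutations. Positivity of the square of $\sum\sigma^y$ over these sites gives
$\liminf\av{\sigma_0^y\sigma_r^y}\ge-1/(n-1)$. As $n$ is arbitrary,
Eq.~(\ref{short}) implies $c_y\ge0$.

Put $D=m-h$. Equation (\ref{var}) reads $m^2\ge1-c_x-\gamma c_y+D^2$, so by
Eq.~(\ref{pos})
\[
D^2\le c_y(c_x-\delta),\qquad q=m^2-mD+c_x-c_z\ge c_x+\delta c_y-|D| .
\]
If $c_y>0$, the first inequality gives $c_x\ge\delta$. If $c_y=0$, then $D=0$ and
$c_x\ge1-h^2\ge\delta$. In both cases $c_y\le c_x$ yields
$|D|\le\sqrt{c_x(c_x-\delta)}\le c_x-\delta/2$. Thus $q\ge\delta/2$, which
contradicts Eq.~(\ref{q0}).

\subsubsection{Fields $h_*>\sqrt\gamma$: a positive wave function}

The idea for the remaining fields is as follows. If the stiffness vanishes, a
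rotation by $\theta$ costs an energy of order $\theta^4$ per spin. At the same time,
the ground state is nearly an eigenvector of $H-\lambda H'$, where $H'=i[S_y,H]$. It
is positive in a suitable basis, so a Perron-Frobenius argument forbids any local
operation to lower its energy for $H-\lambda H'$. Yet rotating a large cube gains
an energy of order $\lambda\theta^3$ per spin. We now make this precise.

To cover $T>0$ later, we work with all operators
\begin{equation}
G=-\frac14\sum_{i,j}J_{ij}\Big(\sum_\mu g_\mu\sigma_i^\mu\sigma_j^\mu
+g_{xz}\sigma_i^x\sigma_j^z\Big)-h_xS_x-h_zS_z .
\label{G}
\end{equation}
Neighborhoods and convergence refer to the six real coefficients. The rotation
$G(\theta)=e^{i\theta S_y}Ge^{-i\theta S_y}$ acts on these coefficients linearly and
independently of $L$. Primes on an operator denote derivatives at $\theta=0$, so
$G'=i[S_y,G]$ and $G''=[S_y,[G,S_y]]$. We call $G$ \emph{even} if $g_{xz}=h_x=0$.
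Let $H_*$ be the Hamiltonian (\ref{H}) at $h=h_*$.

Choose $\varphi\in(0,\pi/2)$ with $\sqrt\gamma<\sin\varphi<h_*$. We use the real
product basis $|s\rangle$ in which $\sigma_j^x\cos\varphi-\sigma_j^z\sin\varphi$ has
eigenvalue $s_j=\pm1$ and $\sigma_j^x\sin\varphi+\sigma_j^z\cos\varphi$ flips $s_j$
with matrix element $1$. Write $s^j$, $s^{jk}$ or $s^I$ for $s$ with the indicated
spins flipped. The only matrix elements of $-G$ are
\[
V(s)=-\langle s|G|s\rangle,\qquad a_j(s)=-\langle s|G|s^j\rangle,\qquad
a_{jk}(s)=-\langle s|G|s^{jk}\rangle .
\]
They are real. The amplitude $a_j$ is an affine function of $\sum_kJ_{jk}s_k$, and
$a_{jk}$ is $J_{jk}$ times an affine function of $s_js_k$. For $G=H_*$,
\[
a_j=\frac{\cos\varphi}2\Big(h_*+\sin\varphi\sum_kJ_{jk}s_k\Big),\qquad
a_{jk}=\frac{J_{jk}}2\left(\sin^2\varphi-\gamma s_js_k\right).
\]
By the choice of $\varphi$, there are a bounded open neighborhood $\mathcal U$ of
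$H_*$ and constants $0<a_-<a_+$ such that, for all $G\in\mathcal U$, all $L$ and all
$s$,
\begin{equation}
a_j\ge a_-,\qquad a_-J_{jk}\le a_{jk}\le a_+J_{jk},\qquad
|a_k(s)-a_k(s^j)|\le a_+J_{jk},\qquad|V(s)-V(s^j)|\le a_+ .
\label{amp}
\end{equation}
Each $G\in\mathcal U$ thus has a unique normalized ground state $\phi(s)>0$. It is
translation invariant, and we denote its energy by $E_G$.

We claim that, uniformly in $L$,
\begin{equation}
\frac{\phi(s^j)}{\phi(s)}\le\Gamma_0\equiv1+\frac{2a_+}{a_-}.
\label{harnack}
\end{equation}
Let $\Gamma\ge1$ be the largest such ratio, attained at $(s,j)$. We may assume
$\Gamma\ge a_+/a_-$. Put $s'=s^j$ and $r_I(s)=\phi(s^I)/\phi(s)$. The eigenvalue
equation at $s$ is
\[
-E_G=V(s)+a_j(s)r_j(s)+\sum_{k\ne j}\left[a_k(s)r_k(s)+a_{jk}(s)r_{jk}(s)\right]
+\sum_{\{k,l\}\not\ni j}a_{kl}(s)r_{kl}(s),
\]
and the same holds at $s'$. By maximality, $r_I(s')\le r_I(s)$ whenever $j\notin I$.
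So the last sum is no larger at $s'$ than at $s$. Moreover
$r_k(s')=r_{jk}(s)/\Gamma$, which gives
\[
a_k(s')r_k(s')\le a_k(s)r_k(s)+\frac{a_+J_{jk}}\Gamma r_{jk}(s)
\le a_k(s)r_k(s)+a_{jk}(s)r_{jk}(s).
\]
Finally $r_{jk}(s')=r_k(s)/\Gamma\le1$ and $a_j(s')=a_j(s)$. Subtracting the two
eigenvalue equations leaves $a_-(\Gamma-1/\Gamma)\le2a_+$. This proves
Eq.~(\ref{harnack}).

\subsubsection{Fields $h_*>\sqrt\gamma$: positive stiffness}

We next show that there are $c>0$ and a neighborhood
$\mathcal U_1\subset\mathcal U$ of $H_*$ such that
\begin{equation}
\av{\phi,G''\phi}\ge cN\qquad
\text{for all even $G\in\mathcal U_1$ and all sufficiently large $L$.}
\label{stiff}
\end{equation}
The left side equals $2\nu_1\ge0$, the moments now being those of $G$ in $\phi$. If
Eq.~(\ref{stiff}) is false, there is a sequence with $L\to\infty$, $G\to H_*$, $G$
even, and $\nu_1=o(N)$.

Since $\phi$ is unique, it has definite parity. The function
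$e(\theta)=\av{\phi,G(\theta)\phi}/N$ therefore has the form
\[
e(\theta)=e(0)+b_1(1-\cos\theta)+b_2\sin^2\theta,\qquad
b_1=\tfrac12h_z\av{\phi,\sigma_j^z\phi}.
\]
Parity and Eq.~(\ref{harnack}) also give
$\av{\phi,\sigma_j^z\phi}\cos\varphi=\sum_s\phi(s)\phi(s^j)\ge1/\Gamma_0$. So we may
assume $b_1\to b>0$. Because $e''(0)=b_1+2b_2\to0$, we obtain
\begin{equation}
e(\theta)-e(0)\to\frac b2(1-\cos\theta)^2,\qquad
e'(\theta)\to b(1-\cos\theta)\sin\theta .
\label{quartic}
\end{equation}

For any real symmetric matrix $W$ and real function $f$, expanding the square
verifies the usual ground-state representation
\begin{equation}
\av{f\phi,Wf\phi}=\sum_sf(s)^2\phi(s)(W\phi)(s)
-\frac12\sum_{s\ne s'}W_{ss'}\phi(s)\phi(s')\left[f(s)-f(s')\right]^2 .
\label{gsr}
\end{equation}
We apply it twice. First take $W=G-E_G$ and $f=\zeta$, where
$\zeta(s)=(G'\phi)(s)/\phi(s)$. Since $G'\phi=-i(G-E_G)S_y\phi$, the left side is
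$\nu_3$, and $\nu_3\le\sqrt{\nu_1\nu_5}=o(N)$. Keep only the single flips on the
right, and use Eqs.~(\ref{amp}) and (\ref{harnack}) and translation invariance. For
every site $j$ we find
\begin{equation}
\sum_s\phi(s)^2\left[\zeta(s)-\zeta(s^j)\right]^2
\le\frac{2\Gamma_0}{a_-}\frac{\nu_3}N\to0 .
\label{flat}
\end{equation}

For the second application, fix $\lambda>0$ so small that
$H_*-\lambda H_*'\in\mathcal U$, and take $W=G-E_G-\lambda G'$. Far enough along the
sequence, its off-diagonal elements are nonpositive. Also $W\phi=-\lambda\zeta\phi$.
Fix $\theta\in(0,\pi)$ and a cube $Q$ of side $\ell$, and let
\[
U=\exp\Big(-\frac{i\theta}2\sum_{j\in Q}\sigma_j^y\Big).
\]
This matrix is real and orthogonal. We have
$\sum_s\phi(s)^2\zeta(s)=\av{\phi,G'\phi}=0$. Thus Eq.~(\ref{gsr}) with
$f=(U\phi)/\phi$ gives
\begin{equation}
\av{U\phi,WU\phi}\ge-\lambda\sum_s\left[(U\phi)(s)^2-\phi(s)^2\right]\zeta(s).
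\label{lower}
\end{equation}

The sum on the right tends to zero. Indeed, $U$ acts only inside $Q$, so the
distributions $(U\phi)^2$ and $\phi^2$ give the same probability $p(t)$ to each
configuration $t$ outside $Q$. The configurations that extend $t$ thus contribute at
most $p(t)$ times the oscillation of $\zeta$ among them. That oscillation is at most
the sum of $|\zeta(s)-\zeta(s^j)|$ over these configurations $s$ and over $j\in Q$.
By Eq.~(\ref{harnack}), $p(t)\le(2\Gamma_0^2)^{\ell^d}\phi(s)^2$ for each such $s$.
The sum in Eq.~(\ref{lower}) is therefore bounded in absolute value by
\[
(2\Gamma_0^2)^{\ell^d}\sum_{j\in Q}\sum_s\phi(s)^2|\zeta(s)-\zeta(s^j)|,
\]
which tends to zero at fixed $\ell$ by Eq.~(\ref{flat}).

On the left side of Eq.~(\ref{lower}), $U$ acts as the global rotation on all terms
inside $Q$ and leaves the terms outside $Q$ unchanged. The bonds that leave $Q$ have
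total weight at most $\ell^d\eta_\ell$, where
\[
\eta_\ell=\sup_L\sum_rJ(r)\min(1,d|r|/\ell).
\]
By Eq.~(\ref{short}), $\eta_\ell\to0$ as $\ell\to\infty$. This is the step that fails
for the LMG model. Using translation invariance, $\av{\phi,W\phi}=0$ and $e'(0)=0$, we
obtain
\begin{equation}
\av{U\phi,WU\phi}=\ell^d\left[e(\theta)-e(0)-\lambda e'(\theta)+O(\eta_\ell)\right],
\label{cube}
\end{equation}
with an implied constant independent of $L$ and $\ell$.

Let $L\to\infty$ first and then $\ell\to\infty$. Equations (\ref{quartic}),
(\ref{lower}) and (\ref{cube}) give
\[
\tfrac12(1-\cos\theta)\ge\lambda\sin\theta\qquad\text{for every }\theta\in(0,\pi).
\]
This is false for small $\theta$, so Eq.~(\ref{stiff}) holds.

We now return to the original sequence $(L,h,T)$ and its states $\rho$. Take the even
operator $G=H+\kappa H''$, with $\kappa>0$ fixed and so small that eventually
$G\in\mathcal U_1$ and $\kappa\|H''''\|\le cN/2$. Equation (\ref{stiff}) then gives
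$\av{\phi,H''\phi}\ge cN/2$. By the variational principle,
\[
\av H_\rho+\kappa\av{H''}_\rho\ge\av{\phi,G\phi}\ge E+\kappa cN/2 .
\]
In view of Eq.~(\ref{lowE}) and $\av{H''}_\rho=Nq/2$, this means $\liminf q\ge c$,
which contradicts Eq.~(\ref{q0}). The proof of (iii) is complete.

The QFI is subject to no such restriction. At $h=\sqrt\gamma$, Eq.~(\ref{amgm}) shows
that the two product states with $\av{\sigma^z}=\sqrt\gamma$ and
$\av{\sigma^x}=\pm\sqrt{1-\gamma}$ are ground states for all couplings, as is well
known \cite{Kurmann}. Their parity eigenstates have $N\chi^2\to1/(1-\gamma)$. Thus
$\inf_h\chi^2$ has Heisenberg scaling for every interaction range, even when $\xi^2$
stays bounded away from zero.

\subsection{Power-law interactions}

Let $J(r)=|r|^{-\alpha}/\mathcal N$ for $r\ne0$, with
$\mathcal N=\sum_{r\ne0}|r|^{-\alpha}$ and $\alpha\ge0$. For $\alpha>d$,
Eq.~(\ref{short}) holds, so $\xi^2$ is bounded away from zero. Since $\Phi\to0$ as
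$h\to1^+$, the formula $\xi^2\to\Phi$ then fails on an interval of fields above $1$.

For $\alpha\le d$, let $J_{\min}$ be the smallest $J(r)$ with $r\ne0$. It is of order
$L^{-\alpha}/\mathcal N$. Since $\sum_{r\ne0}e^{ik\cdot r}=-1$ for $k\ne0$,
subtracting $J_{\min}$ from every coupling gives $g\ge(N-2)J_{\min}$. So $g$ is bounded
below by a positive constant for $\alpha<d$, and by a constant times $1/\ln N$ for
$\alpha=d$. Comparing sums with integrals, we have, up to constant factors,
\begin{equation}
K\sim
\begin{cases}
N,&\alpha<d/2,\\
N/\ln N,&\alpha=d/2,\\
N^{2-2\alpha/d},&d/2<\alpha<d,\\
\ln^2N,&\alpha=d.
\end{cases}
\end{equation}
In all four cases $K\to\infty$ and $gK\to\infty$. Equations (\ref{R1}) and (\ref{R2})
therefore prove Eq.~(\ref{MW}) in both phases, including the marginal case $\alpha=d$.
Equation (\ref{crit}) gives scalable squeezing, with $\inf_h\xi^2=O(K^{-1/3})$.

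\section{Conclusion}

We have bounded the Fisher information and the spin squeezing of anisotropic XY
ferromagnets without any approximation. For power-law couplings, the LMG formulas
(\ref{MW}) hold if and only if $\alpha\le d$. In that range the sensitivity is
Heisenberg-limited in the broken phase, Ramsey interferometry is asymptotically optimal
in the symmetric phase, and squeezing is scalable near $h=1$. For $h>1$, the LMG value
$\Phi$ is also a lower bound on the ground-state $\chi^2$ and on $\xi^2$ for all
couplings and all $N$.

For short-range couplings no field and no temperature gives scalable squeezing. The
power-law decrease of $\xi^2$ seen at the three-dimensional Ising critical point
\cite{Frerot} must therefore level off at larger sizes. This does not affect the
critical growth of the QFI reported there. Nor does it affect the mechanism of
Ref.~\cite{Comparin}, which relies on a continuous symmetry about the squeezed axis.
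Our proof gives no numerical value for the infimum in Eq.~(\ref{R3}). By
Eq.~(\ref{crit}) it is at most of order $K^{-1/3}$ at fixed $\gamma$, and its true
dependence on $K$ remains open.

\end{document}
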